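\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bX}{\mathbb X}
\newcommand{\bx}{\mathbf x}
\newcommand{\ep}{\epsilon}

\title{Cone containment and limit shapes for the explosive weighted Eden model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu$ be a norm on $\R^d$ and let $\alpha>1$. Grow a cluster in $\Z^d$ by adding boundary edges one at a time, each with probability proportional to the value of $\nu^\alpha$ at its midpoint. Bubeck and Gwynne showed that the cluster stays in a cone of opening angle less than $\pi$ for a specially constructed norm depending on $\alpha$. They asked whether this happens for the Euclidean norm once $\alpha$ is large.

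We answer the question in the plane. For the Euclidean norm, cone containment holds almost surely if $\alpha>3$, holds with positive probability if $\alpha>2$, and fails almost surely if $\alpha\le 3/2$. In every dimension $d\geq 2$, for almost every ellipsoidal norm and all large $\alpha$, we prove a shape theorem: the rescaled clusters converge almost surely to one of finitely many horoballs of a deterministic metric, and the opening angle is of exact order $1/\alpha$. We also give, for each $\alpha_1>1$, a single norm for which cone containment holds almost surely for all $\alpha\geq\alpha_1$. None of these results uses an unproved property of the Eden limit shape.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

In the Eden model~\cite{eden}, a connected set of edges of $\Z^d$ grows from the origin by repeatedly absorbing a uniformly chosen boundary edge. It is a time change of first passage percolation (FPP) with exponential passage times, and it has a deterministic convex limit shape $\bA$~\cite{richardson,cox-durrett}.

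Bubeck~\cite{bubeck} proposed to give the edge with midpoint $z$ the weight $|z|^\alpha$. He conjectured that the clusters have a deterministic limit shape when $\alpha<1$, and stay in a cone of opening angle $<\pi$ when $\alpha>1$. Bubeck and Gwynne~\cite{bg} studied general weights which are homogeneous of degree $\alpha$, and proved the first half of the conjecture. They also showed that the second half fails for $\alpha$ close to 1~\cite[Theorem 1.9]{bg}. Their positive result for $\alpha>1$ is~\cite[Theorems 1.8 and 5.2]{bg}: cone containment holds almost surely for the weight $\nu^\alpha$, where the unit ball of $\nu$ is a wide cylinder chosen in terms of $\bA$ and $\alpha$. The proof uses the flat faces of the cylinder, and does not show that the cone narrows as $\alpha$ grows. The case of $|z|^\alpha$ with $\alpha$ large is posed as an open problem in~\cite[Remark 1.1]{bg}. We know of no later progress on it.

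We prove the following.
\begin{itemize}
\item For $d=2$ the answer to this problem is yes, and $\alpha>3$ suffices.
\item For every $d\geq2$, almost every ellipsoidal norm, and all large $\alpha$, the clusters have a limit shape which is deterministic up to a choice among finitely many directions. The opening angle is of order $1/\alpha$.
\item The norm in~\cite[Theorem 1.8]{bg} can be chosen independently of $\alpha\in[\alpha_1,\infty)$, for any $\alpha_1>1$.
\end{itemize}
For the standard Euclidean norm in dimension $d\geq3$ we do not settle the almost sure statement; see Remark~\ref{rem-high}.

Like~\cite{bg}, we start by comparing passage times with a deterministic metric. We add two ingredients. The first is a quantity which decreases along geodesics up to summable errors, whatever the shape $\bA$ may be. The second is a quantitative form of one-endedness: the geodesic to a distant vertex $v$ of the cluster follows the geodesic to infinity out to radius $|v|^\sigma$, where $\sigma\to1$ as $\alpha\to\infty$.

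\subsection{Basic notations}

Throughout, $d\geq2$, $\alpha>1$, $\nu$ is a norm on $\R^d$, and
\[
\beta:=\alpha-1,\qquad f:=\nu^\alpha .
\]
We write $|z|$ and $z\cdot w$ for the standard norm and inner product, and $\angle(z,w)$ for the angle between two vectors. The letters $c,C$ denote positive constants which may change from line to line. Unless we say otherwise, they may depend on $d$, $\nu$ and $\alpha$. The relation $a\asymp b$ means $ca\le b\le Ca$.

\subsection{The model and its deterministic metric}

Let $\omega_e$ be independent exponential variables of mean 1, indexed by the edges of $\Z^d$, and let $T_0$ be the FPP metric they define. Its limit shape $\bA$ is the unit ball of a norm $\mu$ with the symmetries of the lattice. Let $\bar r:=\max_{w\in\bA}|w|$, and let $\bX$ be the set of points of $\bA$ at which this maximum is attained.

Let $m_e$ be the midpoint of $e$, and let $T$ be the FPP metric with passage times $X_e:=\omega_e/f(m_e)$. Let $T(x,\infty)$ be the infimum of the passage times of infinite self-avoiding paths from $x$. Set
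\[
A_t:=\{v\in\Z^d: T(0,v)\le t\},\qquad \tau_\infty:=T(0,\infty),\qquad A:=A_{\tau_\infty}.
\]
The explosion time $\tau_\infty$ is a.s.\ finite. The sets $A_t$ for $t<\tau_\infty$ are the vertex sets of the successive clusters of the weighted Eden model~\cite[Lemma 2.3]{bg}.

An \emph{asymptotic direction} of $A$ is a limit of $v_n/|v_n|$ with $v_n\in A$ and $|v_n|\to\infty$. The \emph{opening angle} $\Omega\in[0,2\pi]$ is twice the angular radius of the smallest spherical cap containing all asymptotic directions. Thus $\Omega<\pi$ exactly when all but finitely many vertices of $A$ lie in a circular cone of opening angle $<\pi$ with apex 0. In that case all of $A$ lies in a translate of this cone.

Following~\cite{bg}, we define the $D$-length of a Lipschitz curve $z$ in $\R^d\setminus\{0\}$ to be $\int\mu(\dot z)/f(z)\,ds$, and let $D$ be the resulting metric. It satisfies $D(rx,ry)=r^{-\beta}D(x,y)$. Moving along a sphere and then radially shows that $D(x,y)\le C\min(|x|,|y|)^{-\beta}$. So we can define
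\[
h(x):=D(x,\infty):=\lim_{|y|\to\infty}D(x,y),\qquad h(\infty):=0 .
\]
We have
\begin{equation}\label{eq-h}
h(x)\asymp|x|^{-\beta},\qquad |h(x)-h(y)|\le D(x,y),\qquad h(x)\le\frac{\mu(x)}{\beta f(x)},
\end{equation}
where the last bound is the $D$-length of the ray from $x$ to infinity. For $\theta\neq0$, define
\begin{equation}\label{eq-B}
B_\theta(w):=\inf_{r>0}\big(D(r\theta,w)-h(r\theta)\big).
\end{equation}
This function is continuous and homogeneous of degree $-\beta$, and $B_\theta\geq-h$. When the ray through $\theta$ is a $D$-geodesic, $B_\theta$ is the Busemann function of its end at the origin, and its sublevel sets are horoballs.

\subsection{Main results}

We begin with the weight in the original conjecture.

\begin{thm}\label{thm-plane}
Let $d=2$, $\alpha>1$ and $f(z)=|z|^\alpha$. Almost surely,
\[
\min\Big(\frac{\pi}{2(\alpha-1)},\,2\pi\Big)\le\Omega\le\frac\pi2+\frac\pi{\alpha-1}.
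\]
In particular, a.s.\ $\Omega<\pi$ if $\alpha>3$, and a.s.\ $\Omega\geq\pi$ if $\alpha\le3/2$.
\end{thm}

With positive probability the term $\pi/2$ can be dropped, so that $\alpha>2$ is enough. The same holds in high dimensions.

\begin{thm}\label{thm-pos}
Let $f(z)=|z|^\alpha$. For each $\ep>0$ there is $d_0$ such that, if $d=2$ or $d\geq d_0$, then
\[
\PP\Big(\Omega\le\frac{\pi}{\alpha-1}+\ep\Big)>0\qquad\text{for every }\alpha>1 .
\]
\end{thm}

Our next result is a counterpart, in the explosive regime, of the shape theorem for $\alpha<1$ in~\cite[Theorem 1.7]{bg}. For the norms it covers and large $\alpha$, it answers the question about the opening angle in~\cite[Section 6, Problem 5]{bg}, up to the probabilities of finitely many values.

\begin{thm}\label{thm-shape}
Let $d\geq2$. For Lebesgue almost every symmetric positive definite matrix $M$, there are a finite set $\mathcal S$ of directions and constants $\alpha_0,C_0$, depending only on $M$, with the following property. Let $\alpha\geq\alpha_0$ and $f(z)=(z\cdot Mz)^{\alpha/2}$. Then a.s.\ there is a random $\Theta\in\mathcal S$ such that:
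\begin{enumerate}[(i)]
\item As $t\uparrow\tau_\infty$, the sets $(\tau_\infty-t)^{1/(\alpha-1)}A_t$ converge in the Hausdorff distance to $\{0\}\cup\{B_\Theta\le-1\}$.
\item The asymptotic directions of $A$ are exactly the directions of the cone $\{B_\Theta\le0\}$.
\item $1/(C_0\alpha)\le\Omega\le C_0/\alpha$.
\end{enumerate}
\end{thm}

In~\cite{bg}, a fixed norm is shown to give almost sure cone containment only for $\alpha$ in a compact subinterval of $(1,\infty)$. We remove the upper limit. The lower limit cannot be removed, by~\cite[Theorem 1.9]{bg}.

\begin{thm}\label{thm-one}
Let $d\geq2$, let $\alpha_1>1$, and let $\theta$ be a unit vector. There is $\delta>0$ such that the norm $\nu(z)=|z\cdot\theta|+\delta|z|$ has the following property. For every $\alpha\geq\alpha_1$, a.s.\ all but finitely many vertices of $A$ lie in a single one of the two cones $\{z:\pm z\cdot\theta\geq\delta|z|\}$.
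\end{thm}

Our last result is conditional. Call $\bA$ \emph{uniformly curved} if there is $c>0$ such that
\begin{equation}\label{eq-uc}
1-\ell(w')\geq c|w'-w|^2
\end{equation}
whenever $w,w'\in\bA$ and $\ell$ is a linear functional with $\ell(w)=\max_\bA\ell=1$. Hypotheses of this kind go back to Newman~\cite{newman}.

\begin{thm}\label{thm-cond}
Let $d=2$ and assume that $\bA$ is uniformly curved. Then the conclusion of Theorem~\ref{thm-shape} holds for every $M$, including the identity, except that $\mathcal S$ need not be finite.
\end{thm}

Strict convexity and differentiability of the planar shape were recently announced in~\cite{openai}. Spece~\cite[Section 1.2]{spece} reports an unrefereed draft asserting that its boundary has positive continuous curvature, which would imply~\eqref{eq-uc}. We use neither statement.

\begin{remark}\label{rem-high}
Theorem~\ref{thm-shape} holds for every $M$ satisfying the nondegeneracy condition~\eqref{eq-nondeg}. For $M$ the identity, this says roughly that the Euclidean norm restricted to $\partial\bA$ is a Morse function. We cannot check this. So for $f(z)=|z|^\alpha$ and $d\geq3$, almost sure cone containment remains conditional on~\eqref{eq-nondeg}.
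\end{remark}

\subsection{Outline}

Section~\ref{sec-general} contains the results on geodesics which hold for every norm $\nu$. Section~\ref{sec-cone} proves Theorems~\ref{thm-plane}, \ref{thm-pos} and~\ref{thm-one}. Section~\ref{sec-shape}, which does not depend on Section~\ref{sec-cone}, proves Theorems~\ref{thm-shape} and~\ref{thm-cond}. Section~\ref{sec-open} lists some open problems.

\section{General results for geodesics}\label{sec-general}

In this section we compare $T$ with $D$, prove one-endedness, and then replace lattice geodesics by curves which satisfy differential inequalities.

\subsection{Comparison to the deterministic metric}

For $|y|\geq2$, the theorems of Kesten~\cite{kesten} and Alexander~\cite{alexander} give
\[
\PP\big(|T_0(0,y)-\mathbb ET_0(0,y)|\geq s|y|^{1/2}\big)\le Ce^{-cs}\quad(s\le c|y|),\qquad
0\le\mathbb ET_0(0,y)-\mu(y)\le C|y|^{1/2}\log|y| .
\]
We apply these to pairs $x,y$ with $|y-x|\geq|x|^{0.35}$, and bound $T_0$ by the time of a fixed path for closer pairs. By the Borel--Cantelli lemma, a.s.\ for all $x\in\Z^d$ with $|x|$ large,
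\begin{equation}\label{eq-KA}
|T_0(x,y)-\mu(y-x)|\le|x|^{0.4}\qquad\text{for all }y\in\Z^d\text{ with }|y-x|\le|x|^{0.7}.
\end{equation}
The next lemma is a pathwise version of~\cite[Lemmas 3.4 and 3.5]{bg}, and uses the same coarse graining.

\begin{lem}\label{lem-compare}
There is a deterministic $C$ such that a.s., for all large $r$ and all $x,y\in\Z^d\cup\{\infty\}$ with $x\neq\infty$ and $|x|,|y|\geq r$,
\[
|T(x,y)-D(x,y)|\le Cr^{-\beta-1/4}.
\]
Moreover, $T(x,\infty)$ is attained by a path for every $x$, and $T(0,v)$ is attained by a finite path for every $v\in A$.
\end{lem}

\begin{proof}
Let $|x|$ be large and $|y-x|\le2|x|^{2/3}$. On the ball of radius $|x|^{0.7}$ about $x$ we have $f=(1+O(|x|^{-0.3}))f(x)$. By~\eqref{eq-KA}, a path from $x$ collects $\omega$-weight at least $c|x|^{0.7}$ before leaving this ball. So near-optimal paths from $x$ to $y$, for either $T$ or $T_0$, stay in the ball. Hence $f(x)T(x,y)=\mu(y-x)+O(|x|^{0.4})$. In particular $T(x,y)\le C|x|^{-\beta-1/3}$, and
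\begin{equation}\label{eq-local}
T(x,y)=\big(1+O(|x|^{-1/4})\big)\frac{\mu(y-x)}{f(x)}\qquad\text{if }\tfrac12|x|^{2/3}\le|y-x|\le2|x|^{2/3}.
\end{equation}

Now take a curve or a lattice path from $x$ to $y$ which stays outside the ball of a large radius $r'$ about 0. Mark points on it, with $x_0=x$ and $x_{j+1}$ the first point after $x_j$ at distance at least $|x_j|^{2/3}$ from $x_j$. Round the marked points to the lattice and sum~\eqref{eq-local}. For a curve of $D$-length $L$ we get
\[
T(x,y)\le(1+Cr'^{-1/4})L+Cr'^{-\beta-1/3}.
\]
For a lattice path of passage time $L$, joining the marked points by segments gives the same upper bound for $D(x,y)$.

Take $r'=\ep r$ with $\ep$ a small constant. By~\eqref{eq-h} and the second bound, a curve or path from $x$ which comes within distance 1 of that ball has length or time at least $c(\ep r)^{-\beta}$. Since $D(x,y)\le Cr^{-\beta}$, near-optimal curves avoid the ball. This gives the upper bound on $T(x,y)$. It follows that near-optimal lattice paths also avoid the ball, which gives the lower bound.

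We now know that $T(y,y')\to0$ as $y,y'\to\infty$, so $\lim_{y\to\infty}T(x,y)$ exists. It is at most $T(x,\infty)$. A subsequential limit of near-optimal self-avoiding paths from $x$ to $y$ is an infinite path whose time is at most this limit. So the limit equals $T(x,\infty)$ and is attained, and the case $y=\infty$ follows. Finally, if $T(0,v)$ is not attained, then near-optimal paths leave every ball. In that case $T(0,v)\geq\tau_\infty+T(v,\infty)$, so $v\notin A$.
\end{proof}

\subsection{Quantitative one-endedness}

For $v\in A$, fix a geodesic $\eta_v$ from 0 to $v$. The following strengthens, for our weights, the weak one-endedness of~\cite[Proposition 2.7]{bg}. The proof adapts the isolation lemma of Mulmuley, Vazirani and Vazirani~\cite{mvv}.

\begin{prop}\label{prop-end}
Let $\sigma:=\beta/(\beta+d+3)$. Almost surely there is a unique geodesic $\gamma$ from 0 to $\infty$. For all but finitely many $v\in A$, the path $\eta_v$ coincides with $\gamma$ up to the first vertex $x_v$ of $\gamma$ with $|x_v|\geq|v|^\sigma$.
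\end{prop}

\begin{proof}
Fix an edge $e$. Let $X_e+P_e$ and $Q_e$ be the infima of the times of infinite self-avoiding paths from 0 which use $e$ and which avoid $e$, respectively. The pair $(P_e,Q_e)$ is independent of $X_e$, and the density of $X_e$ is at most $f(m_e)$. With $\delta_e:=|m_e|^{-\beta-d-2}$ we get
\[
\PP(|X_e+P_e-Q_e|\le\delta_e)\le2\delta_ef(m_e)\le C|m_e|^{-d-1}.
\]
This is summable, and exact ties have probability zero. So there is a random $c_*>0$ with $|X_e+P_e-Q_e|\geq c_*\delta_e$ for all $e$. Hence two infinite self-avoiding paths from 0 with times less than $\tau_\infty+c_*\delta_e$ either both use $e$ or both avoid it. In particular $\gamma$ is unique.

Let $v\in A$ be far from 0, and let $\gamma_v$ be a geodesic from $v$ to $\infty$. Its vertices $x$ satisfy $T(x,\infty)\le T(v,\infty)$, so $|x|\geq c|v|$ by Lemma~\ref{lem-compare}. Follow $\eta_v$ until it meets $\gamma_v$, and then follow $\gamma_v$. This is a self-avoiding path of time at most $\tau_\infty+C|v|^{-\beta}$. Since $\sigma(\beta+d+2)<\beta$, we have $C|v|^{-\beta}<c_*\delta_e$ whenever $|m_e|\le|v|^\sigma+1$. So this path and $\gamma$ use the same such edges, and therefore agree up to $x_v$.
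\end{proof}

\subsection{Tracks and a monotone quantity}

Call a geodesic from $x_0$ to $v\in\Z^d\cup\{\infty\}$ \emph{fast} if $T(x_0,v)\le T(x_0,\infty)$. Geodesics to $\infty$ and the paths $\eta_v$ are fast. By the triangle inequality, so is every terminal segment of a fast geodesic.

Given a fast geodesic, mark vertices $x_0,x_1,\dots$ on it as in the proof of Lemma~\ref{lem-compare}, for as long as possible. Join them by line segments and parametrize by $\mu$-length. We call the resulting curve $z(s)$, $0\le s\le S$, the \emph{track} of the geodesic; here $S=\infty$ if $v=\infty$. Let $\rho(s)\geq0$ be the linear interpolation of the remaining times $T(x_j,v)$, and put
\[
E(s):=|z(s)|^{-1/4}.
\]

\begin{lem}\label{lem-track}
Almost surely, every track which starts sufficiently far from 0 has the following properties, for $s\le s'$ and with deterministic constants.
\begin{enumerate}[{\rm (T1)}]
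\item $|z(s')|\geq c|z(s)|$. If $v\neq\infty$, then $|z(S)-v|\le C|v|^{2/3}$ and $\rho(S)\le C|v|^{-\beta-1/3}$.
\item $\dot\rho=-(1+O(E))/f(z)$ almost everywhere.
\item $h(z)-h(v)-CEh(z)\le\rho\le h(z)+CEh(z)$.
\item The $D$-length of $z|_{[s,s']}$ is at most $\rho(s)-\rho(s')+CE(s)h(z(s))$. Also $D(z,v)\le\rho+CEh(z)$.
\item The track spends $s$-time at most $Cr$ in $\{r\le|z|\le2r\}$. Consequently $\int_s^S|z|^{-1-p}\le C_p|z(s)|^{-p}$ for $p>0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $y$ comes after $x$ on a fast geodesic, then $T(y,\infty)\le T(x,y)+T(x,\infty)\le2T(x,\infty)$. So $|y|\geq c|x|$, and (T1) follows from the construction. Property (T2) is~\eqref{eq-local}. For (T3), apply Lemma~\ref{lem-compare} to
\[
T(x_j,\infty)-T(v,\infty)\le T(x_j,v)\le T(x_j,\infty),
\]
with $T(\infty,\infty)=0$, and note that $\rho$ and $h$ vary by $O(|z|^{-\beta-1/3})$ on each segment. Integrating (T2) and using (T1) and (T3) gives (T4). For (T5), $\rho\le Cr^{-\beta}$ at the first visit to the annulus, and $\rho$ decreases at rate at least $cr^{-\alpha}$ inside it. Summing over dyadic annuli, using (T1), gives the integral bound.
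\end{proof}

From now on all tracks start far enough from 0 for Lemma~\ref{lem-track} to apply and for the relative errors $O(E)$ to be small. The \emph{main track} is the track of a fixed tail of $\gamma$. The \emph{branch track} of a distant $v\in A$ is the track of the part of $\eta_v$ from $x_v$ to $v$. On branch tracks, $o(1)$ denotes a quantity which tends to 0 as $|v|\to\infty$, uniformly along the track. Note that each vertex $x$ of a fast geodesic is within distance $C|x|^{2/3}$ of its track.

Define
\[
\Lambda(z):=\beta\mu(z)^\beta h(z),\qquad F(z):=\frac{\mu(z)^\alpha}{f(z)},\qquad Z(s):=\beta\mu(z(s))^\beta\rho(s).
\]
The functions $\Lambda$ and $F$ are continuous and positive, and depend only on the direction of $z$. By~\eqref{eq-h}, $\Lambda\le F$, with equality exactly when the ray from $z$ to $\infty$ is a $D$-geodesic. Write $\dot\mu:=\frac{d}{ds}\mu(z)\le1$. A prime denotes differentiation with respect to the logarithmic time $u:=\int ds/\mu(z)$.

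\begin{lem}\label{lem-mono}
On every track,
\begin{gather}
\Lambda(z)-C(|z|/|v|)^\beta-CE\le Z\le\Lambda(z)+CE,\label{eq-Zbounds}\\
Z'=-\beta Z(1-\dot\mu)-\beta(F(z)-Z)+O(E),\label{eq-Zprime}\\
Z(s')\le Z(s)+CE(s)\qquad\text{for }s\le s'.\label{eq-Zmono}
\end{gather}
On the main track, $Z$, $\Lambda(z)$ and $F(z)$ converge to a common limit $Z_\infty>0$, and $|z|\asymp e^u$ with random constants. On branch tracks, $Z\le Z_\infty+o(1)$.
\end{lem}

\begin{proof}
Property (T3) gives~\eqref{eq-Zbounds}. Property (T2) gives $Z'=\beta(Z\dot\mu-F)+O(E)$, which is~\eqref{eq-Zprime}. Since $Z\le F+CE$, we have $Z'\le CE$, and (T5) gives~\eqref{eq-Zmono}.

On the main track, $Z=\Lambda+O(E)$ is bounded away from 0, and it converges by~\eqref{eq-Zmono}. Integrating~\eqref{eq-Zprime} shows that the nonnegative functions $1-\dot\mu$ and $F-\Lambda$ have finite integrals in $u$. Since $(\log\mu(z))'=\dot\mu$, the first gives $|z|\asymp e^u$. The direction of $z$ is Lipschitz in $u$, so $F-\Lambda$ is uniformly continuous in $u$ and tends to 0. On a branch track, $Z\le\Lambda(x_v)+o(1)=Z_\infty+o(1)$.
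\end{proof}

\section{Proof of the cone containment results}\label{sec-cone}

\subsection{The fastest directions are barriers}

In this subsection and the next we take $\nu(z)=|z|/\bar r$. The constant factor only changes the unit of time. Then $\mu\geq\nu$, with equality exactly in the directions of $\bX$.

Let $D_0$ be defined like $D$, with $\nu$ in place of $\mu$, and let $\zeta(z):=\nu(z)^{-\beta}/\beta$. The squared length element of $D_0$ is $d\zeta^2+\beta^2\zeta^2d\phi^2$, where $d\phi$ is arc length on the unit sphere. So $D_0$ is the metric of a Euclidean cone with its tip at $z=\infty$, and
\begin{equation}\label{eq-cos}
D_0(x,y)^2=\zeta(x)^2+\zeta(y)^2-2\zeta(x)\zeta(y)\cos\big(\min(\beta\angle(x,y),\pi)\big).
\end{equation}
We have $D\geq D_0$ and $h\geq\zeta$. By~\eqref{eq-h}, $h=\zeta$ in the directions of $\bX$. Hence $\Lambda=(\mu/\nu)^\beta h/\zeta\geq1$, with equality exactly in those directions.

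By~\eqref{eq-cos}, a point on a ray through $\bX$ is closer to $\infty$ than to any point at angle more than $\pi/(2\beta)$ from it. The next lemma transfers this fact to $T$. Lemma~\ref{lem-compare} alone is not enough, since its error at the start of a track can be far larger than $h(v)$.

\begin{lem}\label{lem-barrier}
Let $\bx\in\bX$, $\phi_0\in(0,\pi/2)$ and $\ep>0$. Assume either that $d=2$, or that no point of $\bX$ makes an angle of exactly $\phi_0$ with $\bx$. There is a deterministic $\delta>0$ such that the following holds for every track with $|z(0)|\geq1/\delta$ and $\angle(z(0),\bx)\le\delta$. If $v=\infty$, then $\angle(z(s),\bx)<\phi_0$ for all $s$. If $v\ne\infty$, then
\[
\angle(v,\bx)\le\phi_0+\frac{\pi}{2\beta}+\ep .
\]
\end{lem}

\begin{proof}
We will choose first a large $K$ and then a small $\delta$. Write $o_\delta(1)$ for a quantity tending to 0 with $\delta$. By~\eqref{eq-Zbounds} and~\eqref{eq-Zmono},
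\begin{equation}\label{eq-Z1}
Z\le1+o_\delta(1)\qquad\text{on the whole track.}
\end{equation}
Let $s_*$ be the first time at which $|z|\geq|v|/K$, with $s_*=\infty$ if $v=\infty$. We claim that $\angle(z,\bx)<\phi_0$ up to time $s_*$. We may assume $s_*>0$. Up to time $s_*$, \eqref{eq-Zbounds} and~\eqref{eq-Z1} give
\begin{equation}\label{eq-L1}
\Lambda(z)\le1+CK^{-\beta}+o_\delta(1).
\end{equation}
If no point of $\bX$ is at angle $\phi_0$ from $\bx$, then the minimum of $\Lambda$ over the directions at that angle exceeds 1, and the claim follows.

Now let $d=2$, and suppose the claim fails. There are two closed arcs of directions whose angle to $\bx$ lies in $[\phi_0/2,\phi_0]$. During some interval $[s_1,s_2]\subset[0,s_*]$, the direction of $z$ crosses one of them while staying inside it. If $\Lambda>1$ somewhere on this arc, this contradicts~\eqref{eq-L1} for suitable $K$ and $\delta$.

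Otherwise $h=\zeta$ on the arc. Cut $[s_1,s_2]$ at the first times at which $|z|=2^k|z(s_1)|$. Consider a piece from $x$ to $y$, and put $r=|x|$. Then $|y|\asymp r$, and (T3) and (T4) give
\[
D_0(x,y)\le\zeta(x)-\zeta(y)+Cr^{-\beta}\big(r^{-1/4}+(r/|v|)^\beta\big).
\]
Squaring and comparing with~\eqref{eq-cos} yields $\angle(x,y)^2\le C(r^{-1/4}+(r/|v|)^\beta)$. The radii $r$ form a geometric sequence in $[c/\delta,|v|/K]$. Summing the angles gives $\phi_0/2\le C(\delta^{1/8}+K^{-\beta/2})$, which is false for large $K$ and small $\delta$. This proves the claim.

Finally, let $v\neq\infty$ and $x=z(s_*)$. By (T4), \eqref{eq-Z1} and $\mu\geq\nu$, we have $D_0(x,v)\le(1+o_\delta(1))\zeta(x)$. Also $\zeta(x)\le K^\beta\zeta(v)$. So the cosine in~\eqref{eq-cos} for the pair $x,v$ is at least $-K^\beta o_\delta(1)$. For small $\delta$ this gives $\angle(x,v)\le\pi/(2\beta)+\ep$.
\end{proof}

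\subsection{Proofs of Theorems~\ref{thm-plane} and~\ref{thm-pos}}

\begin{proof}[Proof of Theorem~\ref{thm-plane}]
Take $\bx\in\bX$ and its rotations by multiples of $\pi/2$, which also lie in $\bX$. The rays through these points cut the plane into four quadrants. Since $d=2$, we may take $\phi_0$ and $\ep$ arbitrarily small in Lemma~\ref{lem-barrier}.

Suppose first that one of the four directions is a limit point of the directions of $\gamma$. Applying Lemma~\ref{lem-barrier} to tails of $\gamma$ shows that the direction of $\gamma$ converges to it. Applying the lemma to the branch tracks then gives $\Omega\le\pi/\beta$.

Otherwise $\gamma$ eventually stays in one open quadrant $Q$. Let $v\in A\setminus Q$ be far from 0. Since $x_v\in Q$, the path $\eta_v$ has a vertex $x$ after $x_v$ within distance 1 of a boundary ray of $Q$. We have $|x|\geq c|x_v|\to\infty$. Lemma~\ref{lem-barrier}, applied to the part of $\eta_v$ after $x$, shows that $v$ is within angle $\pi/(2\beta)+o(1)$ of that ray. Hence $\Omega\le\pi/2+\pi/\beta$.

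For the lower bound, $\bA$ contains the square spanned by the four points. So $\mu\le\sqrt2\,\nu$ and $D\le\sqrt2D_0$. Choose vertices $x_n\to\infty$ of $\gamma$ with $x_n/|x_n|\to x$. Given a direction at angle $\phi<\pi/(4\beta)$ from $x$, let $w$ be the point in that direction with $\zeta(w)=\zeta(x)\cos\beta\phi$. By~\eqref{eq-cos},
\[
D(x,w)\le\sqrt2\,\zeta(x)\sin\beta\phi<\zeta(x)\le h(x).
\]
Let $v_n$ be a lattice point nearest to $|x_n|w$. For large $n$, Lemma~\ref{lem-compare} gives $T(x_n,v_n)<T(x_n,\infty)$, so $T(0,v_n)<\tau_\infty$. Thus every direction within angle $\pi/(4\beta)$ of $x$ is an asymptotic direction of $A$.
\end{proof}

For Theorem~\ref{thm-pos} we need to locate $\bX$ in high dimensions. We combine a standard first moment bound with Dhar's theorem~\cite{dhar} that $\mu(e_1)\sim(\log d)/(2d)$ as $d\to\infty$.

\begin{lem}\label{lem-high}
Let $\ep\in(0,\pi/2)$. For all large $d$, every point of $\bX$ is within angle $\ep$ of one of the vectors $\pm e_i$.
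\end{lem}

\begin{proof}
For $p\in\R^d$, put $\lambda=2\sum_i\cosh p_i$. Markov's inequality, summed over self-avoiding paths $\eta$, gives
\[
\PP(T_0(0,y)\le t)\le e^{\lambda t}\sum_{\eta:0\to y}(1+\lambda)^{-|\eta|}\le e^{\lambda t-p\cdot y}\sum_{n\geq0}\Big(\frac{\lambda}{1+\lambda}\Big)^n .
\]
Hence $\mu(y)\geq p\cdot y/\lambda$. Let $y$ be a unit vector with $\max_i|y_i|\le m:=\cos\ep$. Fix $m'\in(m,1)$ and take $p=y(\log d)/m'$. Since $(\cosh t-1)/t^2$ increases with $|t|$, we have $\lambda\le2d+2m^{-2}d^{m/m'}=(2+o(1))d$. So $\mu(y)\geq(1-o(1))(\log d)/(2m'd)$, uniformly in $y$. This exceeds $\mu(e_1)$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pos}]
Fix $\bx\in\bX$ and $\ep<\pi/10$, and put $\phi_0=3\ep$. The hypothesis of Lemma~\ref{lem-barrier} holds if $d=2$, and by Lemma~\ref{lem-high} it holds if $d$ is large. We will show that $\PP(\Omega\le\pi/\beta+8\ep)>0$.

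For $\delta'>0$, let $H$ be the event that some geodesic from 0 to $\infty$ eventually stays in the set
\[
U:=\begin{cases}\{z:\angle(z,\bx)\le\delta'\}&\text{if }d=2,\\
\{z:\angle(z,\bx)<\phi_0,\ \Lambda(z)\le1+\delta'\}&\text{if $d$ is large.}\end{cases}
\]
On $H$, all but finitely many branch tracks start in $U$. If $\delta'$ is small, the conclusion of Lemma~\ref{lem-barrier} holds for them. For $d=2$ this is the lemma itself. For large $d$, its proof uses only~\eqref{eq-Z1} and $\angle(z(0),\bx)<\phi_0$, and both hold for distant starting points in $U$. So $\Omega\le\pi/\beta+8\ep$ a.s.\ on $H$, and it remains to show that $\PP(H)>0$.

Almost surely there is an infinite geodesic $\tilde\gamma$, not necessarily from 0, which stays in $U$. Indeed, by Lemma~\ref{lem-barrier} and~\eqref{eq-L1}, we can take a geodesic to $\infty$ from a lattice point nearest to $n\bx$, with $n$ large. Let $\eta$ follow a self-avoiding path from 0 until it first meets $\tilde\gamma$, at a vertex $w$, and then follow $\tilde\gamma$. Let $G$ be the finite set of edges which are not on $\eta$ but touch a vertex of $\eta$ before $w$. Add an integer $N>T(\eta)$ to $X_e$ for each $e\in G$. In the new environment, any competitor to $\eta$ must follow it up to $w$, and cannot beat it afterwards. So the new environment lies in $H$.

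There are countably many pairs $(G,N)$, so $\PP(X+N1_G\in H)>0$ for some deterministic pair. The law of $X+N1_G$ is absolutely continuous with respect to that of $X$. Hence $\PP(H)>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-one}}

Let $m:=\max_{w\in\bA}w\cdot\theta$, attained at $w_0$. Put
\[
L(\beta):=2\cdot32^{1/\beta}+\frac{8^{1+1/\beta}}{\beta},\qquad\delta:=\frac{m}{2\bar rL(\alpha_1-1)} .
\]
The function $L$ is decreasing and $\delta\bar r\le m/4$. So $\nu\le2m\mu$, and from any point, moving with one of the velocities $\pm w_0$ increases $\nu$ at rate at least $m/2$. Therefore
\begin{equation}\label{eq-hnu}
\frac1{2m}\le\beta\nu^\beta h\le\frac2m .
\end{equation}
In particular $\Lambda\le(2/m)F^{\beta/\alpha}$, and Lemma~\ref{lem-mono} gives $Z_\infty\le(2/m)^\alpha$.

Let $v\in A$ be far from 0. By (T1) and (T3), its branch track has a point $z$ at which $\rho=h(v)/4$, and $|z|\asymp|v|$ there. At this point $Z\le2(2/m)^\alpha$. With~\eqref{eq-hnu} this gives
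\[
\mu(z)\le2\cdot32^{1/\beta}\,\nu(v)/m .
\]
By (T4), some curve from $v$ to $z$ has $D$-length less than $h(v)/2$. On this curve $h\geq h(v)/2$, so $\nu^\beta\le8\nu(v)^\beta$ by~\eqref{eq-hnu}. Hence
\[
\mu(v-z)\le\tfrac12h(v)\,8^{\alpha/\beta}\nu(v)^\alpha\le8^{1+1/\beta}\,\nu(v)/(m\beta).
\]
Adding the two bounds gives $|v|\le\bar r\mu(v)\le\bar rL(\beta)\nu(v)/m\le\nu(v)/(2\delta)$. That is, $|v\cdot\theta|\geq\delta|v|$.

So all but finitely many vertices of $A$ lie in the union of the two cones. Far from 0, no edge joins the two cones. The tail of $\gamma$ therefore lies in one of them. Every distant $v\in A$ is joined to $x_v\in\gamma$ by distant vertices of $A$, so it lies in the same cone. \qed

\section{Proof of the limit shape results}\label{sec-shape}

In this section $\nu=\|\cdot\|$ comes from the inner product $\langle z,w\rangle=z\cdot Mw$. Angles and orthogonality refer to this inner product, which changes angles by at most a bounded factor. Put
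\[
\mu^*(p):=\max_{w\in\bA}\langle p,w\rangle,\qquad J(z):=\frac{\mu(z)\mu^*(z)}{\|z\|^2}\geq1 .
\]
Call a direction \emph{critical} if $J=1$ there, and let $\mathcal S$ be the set of critical directions. This set does not depend on $\alpha$. Call $M$ \emph{nondegenerate} if
\begin{equation}\label{eq-nondeg}
\mathcal S\text{ is finite}\quad\text{and}\quad J(z)-1\geq c_0\min_{\theta\in\mathcal S}\angle(z,\theta)^2\ \text{ for some $c_0>0$ and all }z\neq0 .
\end{equation}

We will show that $\gamma$ approaches a critical direction at a polynomial rate, with an exponent independent of $\alpha$. This direction may be unstable, so branches can drift away from it. When $\alpha$ is large, however, Proposition~\ref{prop-end} leaves them too few scales in which to do so.

\subsection{Geometric estimates near a curved direction}

Moving from $z$ with a constant velocity $w\in\bA$ which attains $\mu^*(z)$ increases the norm at rate at least $\mu^*(z)/\|z\|$. Thus $h(z)\le\|z\|^{1-\beta}/(\beta\mu^*(z))$, or equivalently
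\begin{equation}\label{eq-LJ}
\Lambda\le F/J .
\end{equation}

When working near a direction $\theta$, we represent it by the vector with $\mu(\theta)=1$, and rescale the inner product so that $\|\theta\|=1$. This multiplies $T$ and $D$ by the same factor, which is bounded above and below uniformly in $\theta$. We write $z=\xi\theta+y$ with $y\perp\theta$. Moving parallel to $\theta$ shows that
\begin{equation}\label{eq-hup}
h(z)\le\xi^{-\beta}/\beta\qquad\text{for }\xi>0 .
\end{equation}
For $\kappa\geq1$, call $\theta$ \emph{$\kappa$-curved} if
\begin{equation}\label{eq-curved}
\mu(\xi\theta+y)^2\geq\xi^2+\|y\|^2/\kappa\qquad\text{for all }\xi\in\R\text{ and }y\perp\theta .
\end{equation}
This property does not involve $\alpha$. Although we know nothing about the curvature of $\bA$ in general, we get it for free in the directions which $\gamma$ can choose.

\begin{lem}\label{lem-curved}
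If $\Lambda(\theta)=F(\theta)$, then $\theta$ is critical, and it is $\kappa$-curved for some $\kappa$.
\end{lem}

\begin{proof}
The first claim follows from~\eqref{eq-LJ}. For the second, $h(\theta)=1/\beta$, so the half-line from $\theta$ with velocity $\theta+y$ has $D$-length at least $1/\beta$. For $\|y\|\le1$ this gives
\[
\frac1\beta\le\mu(\theta+y)\int_0^\infty\big((1+s)^2+s^2\|y\|^2\big)^{-\alpha/2}ds\le\mu(\theta+y)\frac{1-c\|y\|^2}{\beta}.
\]
By convexity, $\mu(\theta+y)\geq1+c\min(\|y\|^2,\|y\|)$ for all $y\perp\theta$. Squaring, and using homogeneity and symmetry, gives~\eqref{eq-curved}.
\end{proof}

We bound $D$ from below with a strict subsolution of the eikonal equation. For $a>0$ and $\xi>0$, put
\[
q:=\|y\|/\xi,\qquad W:=a^2q^2,\qquad\Psi_a(z):=\beta^{-1}\xi^{-\beta}(1-W)_+ .
\]
Put $\Psi_a(z):=0$ for $\xi\le0$.

\begin{lem}\label{lem-sub}
Let $\theta$ be $\kappa$-curved and let $2\sqrt\alpha\le a\le\beta/(4\sqrt\kappa)$. Where $\Psi_a>0$,
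\begin{equation}\label{eq-sub}
\mu^*(\nabla\Psi_a)\le(1-W/8)/f .
\end{equation}
Consequently $h\geq\Psi_a$, with equality on the ray through $\theta$, and $B_\theta\geq-\Psi_a$.
\end{lem}

\begin{proof}
The hypothesis forces $\beta\geq4$, so $k:=1+2/\beta\in[1,3/2]$. By~\eqref{eq-curved} and duality,
\[
\xi^{2\alpha}\mu^*(\nabla\Psi_a)^2\le\xi^{2\alpha}\big((\partial_\xi\Psi_a)^2+\kappa\|\nabla_y\Psi_a\|^2\big)=(1-kW)^2+\frac{4\kappa a^2}{\beta^2}W\le1-\frac{3W}4+\frac W4\le\Big(1-\frac W4\Big)^2 .
\]
On the other hand, $\xi^{2\alpha}/f^2=(1+q^2)^{-\alpha}\geq1-\alpha W/a^2\geq1-W/4$. These two bounds give~\eqref{eq-sub}. So $\Psi_a$ is 1-Lipschitz for $D$. It vanishes at $\infty$, so $h\geq\Psi_a$, and~\eqref{eq-hup} gives equality on the ray. Finally, $D(r\theta,w)\geq\Psi_a(r\theta)-\Psi_a(w)=h(r\theta)-\Psi_a(w)$.
\end{proof}

\subsection{Branch tracks near a curved direction}

Write $R:=\|v\|$. The next lemma says that a branch which is once polynomially close to a curved direction stays close until its last few scales.

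\begin{lem}\label{lem-stay}
Let $\kappa\geq1$ and $b\in(0,1/8]$. There is $\alpha_0=\alpha_0(\kappa,b,d)$ such that for each $\alpha\geq\alpha_0$ there are $C,K_0$ with the following property. Let $\theta$ be $\kappa$-curved, and let $s_1$ be the first time at which the branch track of $v$ satisfies $\|z\|=R/K_0$. If $\angle(z(s_0),\theta)\le|z(s_0)|^{-b}$ for some $s_0\le s_1$, then on $[s_0,s_1]$,
\begin{equation}\label{eq-stay}
\angle(z,\theta)^2\le C(\|z\|/R)^\beta+o(1).
\end{equation}
\end{lem}

\begin{proof}
Define $\chi>0$ by $8\kappa\chi^2(d+3)=b$. Put $a:=\chi\beta$ and $\lambda:=4\kappa\chi^2\beta\le\beta/4$. Choose $\alpha_0$ so that for $\alpha\geq\alpha_0$, Lemma~\ref{lem-sub} applies to both $a$ and $a/2$, and $2+\alpha\beta/(2a^2)\le\kappa\chi^2\beta$. Let $r:=\|z(s_0)\|$. By (T1) and the definition of $x_v$, we have $r\geq cR^\sigma$. That is,
\begin{equation}\label{eq-window}
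(R/r)^\beta\le Cr^{d+3}.
\end{equation}

We work from time $s_0$ until either $s=s_1$ or $W=1/2$. For $K_0$ large, (T3) gives $\rho\asymp\|z\|^{-\beta}$ on this interval. The constants below do not depend on $K_0$. In this proof only, we use the clock $u=\int_{s_0}^sds/\xi$. Put
\[
N:=\beta\xi^\beta\rho,\qquad Y:=N+W-1=\beta\xi^\beta(\rho-\Psi_a).
\]
By (T3), \eqref{eq-hup} and $h\geq\Psi_{a/2}$,
\begin{equation}\label{eq-NW}
N\le1+CE,\qquad\tfrac34W\le Y+C(\|z\|/R)^\beta+CE .
\end{equation}
Since $\mu(\dot z)=1$, \eqref{eq-curved} gives $|\dot\xi|\le1-\|\dot y\|^2/(2\kappa)$. With (T2) we obtain
\begin{align*}
N'&=\beta\big(N\dot\xi-(1+q^2)^{-\alpha/2}\big)+O(E)\le\frac{\alpha\beta}{2}q^2-\frac{\beta}{2\kappa}\|\dot y\|^2+CE,\\
W'&\le2a^2q\|\dot y\|+2W .
\end{align*}
Add these, maximize over $\|\dot y\|$, and use~\eqref{eq-NW}:
\begin{equation}\label{eq-Y}
Y'\le\Big(2+\frac{\alpha\beta}{2a^2}+\frac{2\kappa a^2}{\beta}\Big)W+CE\le\tfrac34\lambda W+CE\le\lambda Y+C(\|z\|/R)^\beta+Cr^{-1/4}.
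\end{equation}

To compare the clock with the radius, note that
\[
(\log\rho)'=-\beta(1+O(E))(1+q^2)^{-\alpha/2}/N\le-\beta/2 .
\]
Hence $\|z(\tilde u)\|^\beta\le Ce^{-\beta(u-\tilde u)/2}\|z(u)\|^\beta$ for $\tilde u\le u$. Taking $\tilde u=0$ and using~\eqref{eq-window} gives $e^{\lambda u}\le C(R/r)^{2\lambda}\le Cr^b$. Also $Y(0)\le Cr^{-2b}$. Since $\lambda\le\beta/4$, Gr\"onwall's inequality applied to~\eqref{eq-Y} gives
\[
Y\le Ce^{\lambda u}(r^{-2b}+r^{-1/4})+C(\|z\|/R)^\beta\le Cr^{-b}+C(\|z\|/R)^\beta .
\]
By~\eqref{eq-NW}, $W$ satisfies the same bound. If $K_0$ and $|v|$ are large, this bound is less than $1/2$. So our interval is all of $[s_0,s_1]$, and~\eqref{eq-stay} follows.
\end{proof}

We next turn~\eqref{eq-stay} into a sharp lower bound on passage times.

\begin{lem}\label{lem-buse}
Let $\theta$ be $\kappa$-curved, with $\beta\geq8\sqrt{\kappa\alpha}$. Suppose there are $C,K_0$, possibly random, such that~\eqref{eq-stay} holds on branch tracks from time 0 until they first reach $\|z\|=R/K_0$. Then
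\[
T(0,v)-\tau_\infty\geq B_\theta(v)-o(R^{-\beta})\qquad\text{as }v\to\infty\text{ in }A .
\]
\end{lem}

\begin{proof}
We find a point at which the track is unusually close to the ray, and translate the rest of the track so that it starts on the ray. Take $a=2\sqrt\alpha$, and increase $K_0$ so that~\eqref{eq-stay} implies $\xi>0$ and $W\le1/2$. Fix a small $\ep>0$, and let $K>K_0$ be large. Let $s_0$ and $s_1$ be the first times at which $\|z\|=R/K$ and $\|z\|=R/K_0$. The constants below do not depend on $K$ or $\ep$, and $R$ is large in terms of both.

After time $s_0$ we have $\|z\|\geq cR/K$, so the $o(1)$ in~\eqref{eq-stay} can be absorbed in the first term. After time $s_1$ we have $\|z\|\asymp R$. Therefore
\begin{equation}\label{eq-y}
\|y\|\le C\|z\|(\|z\|/R)^{\beta/2}\qquad\text{on }[s_0,S].
\end{equation}
On $[s_0,s_1]$ we have $|\rho-h|\le CR^{-\beta}$ by (T3), and $0\le h-\Psi_a\le W\xi^{-\beta}/\beta\le CR^{-\beta}$. By (T2) and~\eqref{eq-sub}, the $s$-derivative of $\rho-\Psi_a(z)$ is at most $(CE-W/8)/f$. Hence
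\[
\int_{s_0}^{s_1}\frac{W}{f}\,ds\le CR^{-\beta},\qquad\text{whereas}\qquad\int_{s_0}^{s_1}\frac{(\|z\|/R)^\beta}{f}\,ds\geq cR^{-\beta}\log(K/K_0).
\]
If $K$ is large in terms of $\ep$, there is thus $s_*\in[s_0,s_1]$ with $W\le\ep^2(\|z\|/R)^\beta$. Write $z(s_*)=\xi_*\theta+y_*$ and $r_*=\|z(s_*)\|$. Then $\|y_*\|\le\ep r_*(r_*/R)^{\beta/2}$.

The curve $z(s)-y_*$, $s\in[s_*,S]$, starts at $\xi_*\theta$ and ends within $D$-distance $C\ep R^{-\beta}$ of $v$. Because $y_*\perp\theta$, (T1) and~\eqref{eq-y} give
\[
\big|\|z-y_*\|^2-\|z\|^2\big|\le2\|y\|\|y_*\|+\|y_*\|^2\le C\|y_*\|\|z\|(\|z\|/R)^{\beta/2},
\]
and the right side is at most $C\ep\|z\|^2$. By (T5), the translation changes the $D$-length by at most
\[
C\|y_*\|R^{-\beta/2}\int_{s_*}^S\|z\|^{-2-\beta/2}ds\le C\|y_*\|R^{-\beta/2}r_*^{-1-\beta/2}\le C\ep R^{-\beta}.
\]
So (T4) gives $D(\xi_*\theta,v)\le\rho(s_*)+C\ep R^{-\beta}$. Also $h(z(s_*))\le h(\xi_*\theta)$, by~\eqref{eq-hup} and Lemma~\ref{lem-sub}. Let $x$ be the last marked vertex at or before time $s_*$. Since $x$ lies on $\eta_v$,
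\[
T(0,v)-\tau_\infty\geq T(x,v)-T(x,\infty)=\rho(s_*)-h(z(s_*))+o(R^{-\beta})\geq B_\theta(v)-C\ep R^{-\beta}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem-conclude}
Suppose that the direction of $\gamma$ converges to $\theta$, and that the hypotheses of Lemma~\ref{lem-buse} hold. Then assertions (i)--(iii) of Theorem~\ref{thm-shape} hold with $\Theta=\theta$, and with $C_0$ depending only on $M$ and $\kappa$.
\end{lem}

\begin{proof}
Let $R_n\to\infty$, and let $v_n\in\Z^d$ satisfy $v_n/R_n\to w\neq0$. For $r>0$, choose vertices $x_n$ of $\gamma$ with $x_n/R_n\to r\theta$. Then $T(0,v_n)-\tau_\infty\le T(x_n,v_n)-T(x_n,\infty)$. Applying Lemma~\ref{lem-compare} and optimizing over $r$, we get
\begin{equation}\label{eq-limsup}
\limsup_nR_n^\beta\big(T(0,v_n)-\tau_\infty\big)\le B_\theta(w).
\end{equation}
If all $v_n$ lie in $A$, then by Lemma~\ref{lem-buse} this sequence converges to $B_\theta(w)$.

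For (i), put $R_t=(\tau_\infty-t)^{-1/\beta}$. Each $v\in A_t$ has $T(v,\infty)\geq R_t^{-\beta}$, so the sets $A_t/R_t$ stay bounded. By the above, their nonzero limit points satisfy $B_\theta\le-1$, and every $w$ with $B_\theta(w)<-1$ is a limit of points of $A_t/R_t$. By homogeneity, such $w$ are dense in $\{B_\theta\le-1\}$. Since $0\in A_t$, this proves (i).

In the same way, asymptotic directions satisfy $B_\theta\le0$, and every direction with $B_\theta<0$ is asymptotic. If $B_\theta(w)\le0$, take a curve from some $r\theta$ to $w$ of $D$-length less than $h(r\theta)+\ep$. Deleting its last piece of length $\ep$, or all of it if it is shorter, gives a point $w'$ with $B_\theta(w')<0$ and $D(w,w')\le\ep$. So $\{B_\theta<0\}$ is dense in $\{B_\theta\le0\}$, which proves (ii).

Lemma~\ref{lem-sub} with $a=\beta/(4\sqrt\kappa)$ shows that $\{B_\theta<0\}\subset\{\|y\|<4\sqrt\kappa\,\xi/\beta\}$. Conversely, $f\geq1$ on the segment from $\theta$ to $\theta+y$, so $B_\theta(\theta+y)\le\mu(y)-1/\beta$. This proves (iii).
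\end{proof}

\subsection{Proof of Theorem~\ref{thm-shape}}

We need two more facts: the rate at which $\gamma$ chooses its direction, and the genericity of~\eqref{eq-nondeg}.

\begin{lem}\label{lem-rate}
Let $M$ be nondegenerate. There is $b\in(0,1/8]$, depending only on $M$, such that the following holds a.s.\ for each $\alpha\geq2$. The direction of $\gamma$ converges to some $\Theta\in\mathcal S$ with $\Lambda(\Theta)=F(\Theta)$, and $\angle(x,\Theta)\le|x|^{-b}$ for all but finitely many vertices $x$ of $\gamma$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-mono}, $\Lambda=F$ at every limit direction of the main track. The limit directions therefore form a connected subset of the finite set $\mathcal S$, and so consist of a single point $\Theta$. Normalize at $\Theta$, so that $Z_\infty=F(\Theta)=1$. On the main track, put $\phi:=\angle(z,\Theta)$ and $V:=\beta^{-1}\log Z$. Since $Z=\Lambda+O(E)$, \eqref{eq-Zprime} and~\eqref{eq-LJ} give
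\begin{equation}\label{eq-V}
V'\le-(J-1)+CE .
\end{equation}
We have $\mu^*(z)\geq\langle z,\Theta\rangle=\|z\|\cos\phi$. Thus
\[
\Lambda\le F/J=J^\beta(\|z\|/\mu^*(z))^\alpha\le J^\beta(\cos\phi)^{-\alpha}.
\]
Since $\alpha/\beta\le2$, it follows from~\eqref{eq-nondeg} that for large $u$,
\[
V\le J-1+2\phi^2+CE\le(1+2/c_0)(J-1)+CE .
\]
Let $4b:=\min(1/5,(1+2/c_0)^{-1})$, and allow $C$ to be random. Then $V'\le-4bV+Ce^{-u/4}$, so $V\le Ce^{-4bu}$. Since $V\to0$, integrating~\eqref{eq-V} gives
\[
\int_u^\infty\phi^2\le c_0^{-1}\int_u^\infty(J-1)\le Ce^{-4bu}.
\]
As $\phi$ is Lipschitz in $u$, this implies $\phi^3\le Ce^{-4bu}\le C|z|^{-4b}$. Each vertex $x$ of the tail of $\gamma$ is within distance $C|x|^{2/3}$ of the track, so the lemma follows.
\end{proof}

\begin{lem}\label{lem-generic}
Almost every symmetric positive definite matrix $M$ is nondegenerate.
\end{lem}

\begin{proof}
Since $\mu$ need not be smooth, we run a transversality argument in Minty's parametrization~\cite{minty} of the graph of a subdifferential. Let $\varphi=\mu^2/2$. Its Legendre transform is $\varphi^\circ=(\mu^\circ)^2/2$, where $\mu^\circ$ is the dual norm for the standard inner product. Each $w\in\R^d$ is uniquely a sum $P(w)+Q(w)$ with $Q(w)\in\partial\varphi(P(w))$. The maps $P$ and $Q$ are Lipschitz and positively homogeneous, and $P(w)\neq0$ for $w\neq0$. For $\lambda>0$ and $|w|=1$, put
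\[
G_M(\lambda,w):=MP(w)-\lambda Q(w).
\]
We claim that for a.e.\ $M$, every zero $(\lambda_0,w_0)$ of $G_M$ has a neighborhood on which
\begin{equation}\label{eq-trans}
|G_M(\lambda,w)|\geq c|w-w_0| .
\end{equation}
Fix $i$, and restrict to the open set where the $i$th coordinate $P_i(w)$ is nonzero. Write $M=(M',m)$, where $m$ is the $i$th column and $M'$ consists of the entries outside row and column $i$. Then $G_M$ is affine in $m$, and its linear part $L(w)$ has determinant $P_i(w)^d$. So $G_M=L(w)(m-H(M',\lambda,w))$ with $H$ locally Lipschitz. The map $(M',\lambda,w)\mapsto(M',H)$ acts between manifolds of equal dimension. By Rademacher's theorem and the area formula, the set where it lacks an invertible derivative has a null image. If $M$ lies outside these $d$ images, then at each zero of $G_M$ the derivative of $H$ in $(\lambda,w)$ is invertible. This gives~\eqref{eq-trans}.

Fix such an $M$. For $x$ with $x\cdot Mx=1$, put $\lambda=\mu^\circ(Mx)/\mu(x)$, $p=Mx/\lambda$ and $w=x+p$. These depend continuously on $x$, and $w\ne0$. We use the Fenchel--Young inequality with a remainder, as in~\cite{carlier}. Adding the inequalities
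\[
\varphi(x)\geq\varphi(P(w))+Q(w)\cdot(x-P(w)),\qquad\varphi^\circ(p)\geq p\cdot P(w)-\varphi(P(w)),
\]
and using $Q(w)-p=x-P(w)$, we get
\[
\frac{J(x)-1}{\lambda}=\varphi(x)+\varphi^\circ(p)-x\cdot p\geq|x-P(w)|^2=|p-Q(w)|^2 .
\]
Since $Mx=\lambda p$, it follows that $|G_M(\lambda,w/|w|)|\le C\sqrt{J(x)-1}$.

A critical $x_0$ therefore gives a zero $(\lambda_0,w_0)$ of $G_M$, with $P(w_0)$ in the direction of $x_0$. For $x$ near $x_0$, \eqref{eq-trans} shows that $\angle(w,w_0)$, hence $\angle(P(w),x_0)$, and hence $\angle(x,x_0)$, is at most $C\sqrt{J(x)-1}$. So critical directions are isolated and $J-1$ grows at least quadratically near each of them. Compactness gives~\eqref{eq-nondeg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-shape}]
By Lemma~\ref{lem-generic} we may assume that $M$ is nondegenerate. Since $\mathcal S$ is finite, there is a single $\kappa$, independent of $\alpha$, which works for every direction in $\mathcal S$ that is curved at all. Let $b$ and $\Theta$ be as in Lemma~\ref{lem-rate}. By Lemma~\ref{lem-curved}, $\Theta$ is $\kappa$-curved. Branch tracks start on $\gamma$, so for $\alpha\geq\alpha_0(\kappa,b,d)$, Lemma~\ref{lem-stay} applies to them with $s_0=0$. Lemma~\ref{lem-conclude} completes the proof.
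\end{proof}

\subsection{Proof of Theorem~\ref{thm-cond}}

Assume $d=2$ and~\eqref{eq-uc}. Constants may be random in this subsection. Applying~\eqref{eq-uc} with $w=\pm\theta$ and $\ell=\pm\langle\theta,\cdot\rangle$ shows that all critical directions $\theta$ are $\kappa$-curved, with a common deterministic $\kappa$. Let $\alpha\geq\alpha_0(\kappa,1/9,2)$. We verify the hypotheses of Lemma~\ref{lem-conclude}.

Let $\phi$ be a continuous polar angle along a track. If $\ell$ supports $\bA$ at $w=z/\mu(z)$, then $\dot\mu=\ell(\dot z)$ wherever the derivatives exist. So $1-\dot\mu\geq c|\dot z-w|^2\geq c(\phi')^2$. By~\eqref{eq-Zprime},
\begin{equation}\label{eq-diss}
c\int_{u_1}^{u_2}(\phi')^2\le Z(u_1)-Z(u_2)+CE(u_1)
\end{equation}
on any interval where $Z$ is bounded below. This covers the main track, and branch tracks until they first reach $\|z\|=R/K_0$ with $K_0$ large.

\medskip\noindent\emph{Step 1: the direction of $\gamma$ converges.}
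On the main track, whenever $\Lambda(z(u))\le Z_\infty$, \eqref{eq-diss} gives $\int_u^\infty(\phi')^2\le Ce^{-u/4}$. Summing over unit intervals, we find that
\begin{equation}\label{eq-var}
\int_{u_1}^{u_2}|\phi'|\le Ce^{-u_1/8}\qquad\text{if }\Lambda(z)\le Z_\infty\text{ on }[u_1,u_2].
\end{equation}
If the direction did not converge, the track would cross some fixed arc infinitely often. Then $\Lambda=Z_\infty$ on this arc by Lemma~\ref{lem-mono}, contradicting~\eqref{eq-var}. So the direction has a limit $\Theta$, which is critical by Lemma~\ref{lem-curved}. From now on we measure $\phi$ from $\Theta$, so branch tracks start at $\phi=o(1)$.

\medskip\noindent\emph{Step 2: branch tracks.}
We find $C,K_0$ such that for each small $\ep>0$ and all distant $v\in A$,
\begin{equation}\label{eq-side}
\phi\le C(\|z\|/R)^{\beta/2}+2\ep\qquad\text{until the branch track first reaches }\|z\|=R/K_0 .
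\end{equation}
The same argument bounds $-\phi$, and the two bounds give~\eqref{eq-stay}. There are three cases.

Suppose first that critical directions accumulate at $\Theta$ from the side $\phi>0$. Choose one with angle in $(0,\ep)$. If the track reaches it, apply Lemma~\ref{lem-stay} to this direction from that time on. This gives~\eqref{eq-side}.

Suppose next that $\Lambda\le Z_\infty$ for angles in some interval $[0,\delta]$. If $\phi(u)>0$ on the main track and $u$ is large, apply~\eqref{eq-var} until the next zero of $\phi$, or forever if there is none. This gives $\phi\le C|z|^{-1/8}$ on the main track. So at the first time at which a branch track has $\phi\geq0$, it has $\phi\le|z|^{-1/9}$. Lemma~\ref{lem-stay} with $\theta=\Theta$ gives~\eqref{eq-side}.

Suppose finally that neither case applies. We first note that a local minimum $x$ of $\Lambda$ is critical. Indeed, for small $t>0$, stopping a near-optimal curve from $x$ to $\infty$ gives a point $x'$ with $\mu(x'-x)=t$ and $h(x)-h(x')\geq(1-o(1))t/f(x)$. Local minimality gives $h(x')\geq h(x)(1+t/\mu(x))^{-\beta}$. Letting $t\to0$ yields $\Lambda(x)\geq F(x)$, so $x$ is critical.

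Since the second case fails, $\Lambda>Z_\infty$ at arbitrarily small positive angles. Since the first case fails, local minima of $\Lambda$ do not accumulate at $\Theta$ from this side. Hence $\Lambda\geq Z_\infty$ for angles in some interval $[0,\delta]$. Let $\ep<\delta/2$, and choose $\phi_0\in(0,\ep)$ at which $\Lambda>Z_\infty$. On branch tracks,
\[
\Lambda(z)-C(\|z\|/R)^\beta-o(1)\le Z\le Z_\infty+o(1).
\]
By this and (T1), once the track has reached $\phi_0$, the ratio $\|z\|/R$ is bounded below by a constant depending on $\phi_0$. If $|v|$ is large, then at any later time $u$ with $\phi(u)\in[\phi_0,\delta]$, before the track reaches $\|z\|=R/K_0$, \eqref{eq-diss} gives
\[
\int_0^u(\phi')^2\le C(\|z(u)\|/R)^\beta,
\]
with $C$ independent of $\phi_0$. Consider an interval $[u_1,u_2]$ of such times with $\phi(u_1)=\phi_0$. Cut it at the first times at which $\|z\|=2^k\|z(u_1)\|$. Each piece has bounded $u$-length, by (T1) and (T5). The Cauchy--Schwarz inequality and a geometric sum give $\phi(u_2)-\phi_0\le C(\|z(u_2)\|/R)^{\beta/2}$. For $K_0$ large this is less than $\delta/2$. So $\phi$ does not reach $\delta$, and~\eqref{eq-side} holds. \qed

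\section{Open problems}\label{sec-open}

\begin{enumerate}
\item Let $d\geq3$ and $f(z)=|z|^\alpha$. Is $\Omega<\pi$ a.s.\ for large $\alpha$? Without~\eqref{eq-nondeg}, we cannot exclude that $\gamma$ drifts forever along a continuum of critical directions.
\item For $d=2$ and $f(z)=|z|^\alpha$, determine for which $\alpha\in(3/2,3]$ cone containment holds almost surely.
\item In Theorem~\ref{thm-shape}, which critical directions occur with positive probability? Must $\Theta$ be a local maximum of $\nu/\mu$? Do assertions (i) and (ii) hold for all $\alpha>1$?
\end{enumerate}

\end{document}
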